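# D-brane Couplings, B-fields and Berezinians

Claude

*Autonomous unpublished manuscript*

**Abstract.** The curvature couplings of a D-brane to RR potentials are not T-duality covariant. We construct a covariant completion $Y$ of the gravitational charge to all orders in $\alpha'$, for arbitrary metric, $B$-field, worldvolume flux and embedding. It is a product of Berezinians, one for each oscillator mode of the string. We prove that $Y$ is local, respects all gauge symmetries, is exactly invariant under the Buscher rules, and represents the usual K-theory charge. It acts on RR potentials by Clifford multiplication together with normal derivatives. This last step involves a choice of ordering, which affects only subleading field strength terms. In three limits $Y$ reproduces the $\hat A$-genus coupling, the even-zeta part of Wyllard's gauge field corrections, and the RR–NSNS couplings obtained from the disc amplitude.

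## 1 Introduction

The Wess–Zumino term of a D-brane records its RR charges, including those induced by curvature. For a worldvolume $\mathcal W\subset X$, anomaly inflow gives [1]

$$
I_{WZ}=T_p\int_{\mathcal W}C\wedge e^{\mathcal F}\wedge Y_0,\qquad 
Y_0=\sqrt{\frac{\hat A(4\pi^2\alpha' R_T)}{\hat A(4\pi^2\alpha' R_N)}} . \tag{1.1}
$$

Here $\mathcal F=2\pi\alpha'F-B$, with the $Spin^c$ shift absorbed in $F$, and $R_T,R_N$ are the curvatures of the tangent and normal bundles. Inflow fixes only the cohomology class of $Y_0$. The representative matters because $C$ is not closed. The form $Y_0$ cannot be the right one, since T-duality mixes the metric with $B$ and turns wedge products into contractions.

For the gauge fields the missing contractions were found in [2]. Hassan and Minasian [3] organized them by replacing the wedge product with Clifford multiplication of a generalized charge $Y$ with $C'=e^{-B}C$. They wrote down the constraint that T-duality imposes on $Y$ and conjectured its gravitational part for $dB=0$. They left open the problem of finding a T-duality invariant $Y$ with a non-trivial $B$-field.

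Parts of the answer have since been found.

- Wyllard [4] computed the $2n$-form, $2n$-derivative corrections for a D9-brane in flat space.
- At order $\alpha'^2$, the terms linear and quadratic in NSNS fluctuations were studied in [5] and [6].
- At the same order, the non-linear couplings to one RR field are known for O-planes [7], and the D3-brane action is known through four fields [8].
- Kahle and Minasian [9] proposed an all-order formula built from connections with torsion, and argued for its T-duality invariance on circle bundles. It does not contain the terms of [4].

We know of no formula that is exactly Buscher invariant to all orders for a general brane and background.

We give one here. Assume only that $g$ and the Born–Infeld matrix $(g+\mathcal F)|_{\mathcal W}$ are invertible. For a string mode of frequency $\nu$ we define a Berezinian $Z_\nu$, and set

$$
Y=\prod_{n\neq0}Z_{n/\alpha'}^{-1/4}. \tag{1.2}
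$$

This is a function of worldvolume coordinates $x^a$ and of variables $\psi^a,\chi_i,P_i$. They stand for $dx^a$, for contraction with a normal direction, and for a normal derivative. We prove the following.

1. $Y$ is local at each order in $\alpha'$, and is independent of coordinates and of the gauge for $B$.
2. $Y$ is annihilated by $Q=\psi^a\partial_a+P_i\,\partial/\partial\chi_i$. This is the condition for RR gauge invariance.
3. $Y$ is invariant under the non-linear Buscher rules, along or transverse to the brane, without use of field equations.
4. $Y=Y_0+Q\Xi$ for some $\Xi$, provided $(g+s\mathcal F)|_{\mathcal W}$ is invertible for $0\le s\le1$. This holds automatically in Euclidean signature.

Section 2 separates left- and right-moving modes in a duality invariant way. Section 3 defines $Y$ and proves these four properties. Section 4 couples $Y$ to RR potentials, and section 5 evaluates it in three limits where string results are available. Section 6 discusses what remains undetermined. One computation is deferred to the appendix.

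## 2 Left- and right-moving modes and T-duality

We use the phase space of the supersymmetric sigma model [10], on which T-duality is a canonical transformation [11]. Its constant loops form the graded manifold of a Courant algebroid [12]. Only a few algebraic facts are needed, and we derive them. The dimension of $X$ plays no role.

Take a chart with a local potential $B$. Introduce loops $x^\mu,\psi^\mu,\chi_\mu,P_\mu$ of degrees $0,1,1,2$, with $\psi,\chi$ odd. A dot denotes the derivative along the loop and has degree 2. We consider functions that are smooth in $x$ and polynomial in the remaining variables and in all loop derivatives. On them acts the odd derivation

$$
Qx=\psi,\qquad Q\psi=\dot x,\qquad Q\chi=P,\qquad QP=\dot\chi , \tag{2.1}
$$

whose square is the loop derivative. Write $\theta=(\psi,\chi)$ and $J=Q\theta=(\dot x,P)$. The $O(10,10)$ pairing is $\langle\theta_1,\theta_2\rangle=\psi_1^\mu\chi_{2\mu}+\chi_{1\mu}\psi_2^\mu$.

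A matrix $O(x)\in O(10,10)$ defines a transformation

$$
U_O:\qquad x\to x,\qquad \theta\to O\theta,\qquad P_\mu\to P_\mu+\tfrac12\langle O\theta,(\partial_\mu O)\theta\rangle . \tag{2.2}
$$

By the Leibniz rule, $U_{O_1}$ followed by $U_{O_2}$ is $U_{O_2O_1}$. Put $E=g-B$. The generalized metric $\mathcal H\in O(10,10)$ is the involution equal to $+1$ on $\{\chi=E\psi\}$ and to $-1$ on $\{\chi=-E^t\psi\}$. We define

$$
\tau=U_{\mathcal H},\qquad \bar Q=\tau Q\tau,\qquad \Delta=\tfrac12\{Q,\bar Q\}. \tag{2.3}
$$

The derivation $\Delta$ plays the role of worldsheet time evolution. It commutes with $Q$, since $[Q,\Delta]=\tfrac12[Q^2,\bar Q]=0$.

These operations are globally defined. A coordinate change with Jacobian $\Lambda$ acts by $\hat\psi=\Lambda\psi$ and $\hat\chi=\Lambda^{-t}\chi$. A gauge transformation $\hat B=B+b$, with $db=0$, acts by $\hat\chi=\chi-b\psi$. In both cases we set $\hat P=Q\hat\chi$, so that $Q$ is unchanged. This gives, respectively,

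$$
\Lambda^\rho{}_\mu\hat P_\rho=P_\mu+\hat\chi_\rho\,\partial_\mu\Lambda^\rho{}_\sigma\psi^\sigma,\qquad
\hat P_\mu=P_\mu-\tfrac12\partial_\mu b_{\rho\sigma}\psi^\rho\psi^\sigma-b_{\mu\rho}\dot x^\rho . \tag{2.4}
$$

The first is a transformation $U_O$ followed by rewriting $x$ and the covector $P$ in the new coordinates, which preserves the form of (2.2). The second is a transformation $U_O$ followed by $P\to P-b\dot x$, which commutes with every $U$. Since $\hat{\mathcal H}=O\mathcal HO^{-1}$, both preserve $\tau$ and hence $\Delta$.

Now suppose that $E$ is independent of a coordinate $y$ and that $g_{yy}\ne0$. On functions containing $y$ only through its derivatives, T-duality is the exchange

$$
\tilde\psi^y=\chi_y,\qquad \tilde\chi_y=\psi^y,\qquad \dot{\tilde y}=P_y,\qquad \tilde P_y=\dot y . \tag{2.5}
$$

It commutes with $Q$. It is a constant $O(10,10)$ transformation of $\theta$, and it takes the graph of $E$ to the graph of

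$$
\tilde E_{yy}=\frac1{E_{yy}},\quad \tilde E_{my}=\frac{E_{my}}{E_{yy}},\quad \tilde E_{ym}=-\frac{E_{ym}}{E_{yy}},\quad \tilde E_{mn}=E_{mn}-\frac{E_{my}E_{yn}}{E_{yy}} . \tag{2.6}
$$

These are the Buscher rules. Thus (2.5) conjugates $\mathcal H$ into $\tilde{\mathcal H}$. Because $\partial_y\mathcal H=0$, $\tau$ fixes both $P_y$ and $\dot y$. So (2.5) also intertwines $\tau$ and $\Delta$ with their duals.

Next we linearize around constant loops. Let $\mathcal O$ be the ring of functions of $(x,\psi,\chi,P)$ obtained by setting all dotted variables to zero. We allow formal power series in $\psi,\chi,P$. Consider first-order variations with $\delta\dot z=\nu\,\delta z$ for every variable $z$, where $\nu\neq0$ is assigned degree 2. They form a free $\mathcal O$-module $\mathbb M$ with basis $\delta J,\delta\theta$; note that $\delta x=\nu^{-1}\delta\dot x$. Both $Q$ and $\Delta$ act on $\mathbb M$ by the Leibniz rule, and

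$$
Q\,\delta\theta=\delta J,\qquad Q\,\delta J=\nu\,\delta\theta . \tag{2.7}
$$

For constant $\mathcal H$ one has $\Delta\theta=\mathcal H\dot\theta$ and $\Delta J=\mathcal H\dot J$. In general, each derivative of $\mathcal H$ comes with an additional factor of $\theta$ or $J$. Hence $\Delta$ acts on the basis of $\mathbb M$ as $\nu\mathcal H$, plus terms whose coefficients have positive degree in $\psi,\chi,P$. It also raises the degree of a function by two. So if an $\mathcal O$-linear operator $X$ starts in degree $k$,

$$
[\Delta,X]=\nu[\mathcal H,X]+(\text{degree}>k). \tag{2.8}
$$

We claim that *there is a unique even $\mathcal O$-linear operator $I$ on $\mathbb M$ with*

$$
I^2=1,\qquad [\Delta,I]=0,\qquad I=\mathcal H+(\text{positive degree}), \tag{2.9}
$$

*and that it commutes with $Q$.* Its eigenspaces are the left- and right-moving modes. The construction is the usual one for adiabatic projectors [13]. Start from $I_1=\mathcal H$ and iterate

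$$
X_k=[\Delta,I_k],\qquad I_{k+1}=e^{X_k/2\nu}I_k . \tag{2.10}
$$

Suppose that $I_k^2=1$ and that $X_k$ starts in degree $k$, as is true for $k=1$. Then $X_k$ anticommutes with $I_k$, so $I_{k+1}^2=1$. By (2.8), the degree $k$ part of $X_{k+1}$ is that of $X_k+\tfrac12[I_k,X_k]I_k=0$. The sequence therefore converges degree by degree to a solution of (2.9).

For the remaining claims, let $X$ be $\mathcal O$-linear and commute with $\Delta$, and let its leading term anticommute with $\mathcal H$. By (2.8) that leading term vanishes, so $X=0$. This applies to the difference of two solutions of (2.9), which proves uniqueness. It also applies to $[Q,I]$, which commutes with $\Delta$ and anticommutes with $I$. Hence $[Q,I]=0$.

The last condition in (2.9) says that $\nu I$ and $\Delta$ agree in degree zero. So $I$ is determined by $\Delta$ alone and is globally defined. Existence and uniqueness also hold after restriction to any $\Delta$-invariant locus defined by homogeneous equations.

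## 3 D-brane charges as Berezinians

A *brane chart* consists of coordinates $(x^a,x^i)$ with $\mathcal W=\{x^i=0\}$ and a gauge with $B|_{\mathcal W}=-\mathcal F$. Such charts exist locally for any embedding and flux. Indeed, $\mathcal F+B|_{\mathcal W}$ is closed, so its pull-back along the $x^a$ can be subtracted from $B$.

In a brane chart the boundary conditions are

$$
x^i=\psi^i=\chi_a=P_a=0 . \tag{3.1}
$$

They are preserved by $Q$ and by changes of brane chart. Imposing them on $\mathcal O$ gives the ring $\mathcal O_{\mathcal W}$ of functions of $(x^a,\psi^a,\chi_i,P_i)$. On this ring $Q$ is the operator in property 2.

Restrict the coefficients in $\mathbb M$ to $\mathcal O_{\mathcal W}$, and let $\mathbb K$ be the submodule spanned by the variations of (3.1). Bases of $\mathbb K$ and of the quotient by $\mathbb K$ are

$$
k=(\delta\dot x^i,\delta P_a\,;\,\delta\psi^i,\delta\chi_a),\qquad
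l=(\delta\dot x^a,\delta P_i\,;\,\delta\psi^a,\delta\chi_i). \tag{3.2}
$$

We define a supermatrix $M$ and its Berezinian by

$$
Ik=Ml\pmod{\mathbb K},\qquad Z_\nu=\operatorname{Ber}M . \tag{3.3}
$$

Our convention, with the even basis elements first, is

$$
\operatorname{Ber}\begin{pmatrix}a&\beta\\ \gamma&d\end{pmatrix}=\frac{\det(a-\beta d^{-1}\gamma)}{\det d}=\frac{\det a}{\det(d-\gamma a^{-1}\beta)} .
$$

In degree zero, $M$ consists of two equal blocks of $\mathcal H$. They are singular only if the subspace $L=\{\psi^i=\chi_a=0\}$ meets $\mathcal HL$ non-trivially. In that case $L$ contains an eigenvector of $\mathcal H$, which gives a null vector of $E|_{\mathcal W}=(g+\mathcal F)|_{\mathcal W}$ or of its transpose. This is excluded by assumption.

Hence $Z_\nu=1$ in degree zero. By homogeneity, $\log Z_\nu=\sum_{k\ge1}z_k\nu^{-k}$ with $z_k$ of degree $2k$. The product (1.2), with $n$ and $-n$ paired, means

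$$
\boxed{\;Y=\exp\Big(-\frac12\sum_{k\ge1}\zeta(2k)\,\alpha'^{2k}z_{2k}\Big)\;} \tag{3.4}
$$

Heuristically, $Z_\nu$ measures the overlap of the boundary state with the vacuum of one mode. Mode products are a familiar source of the $\hat A$-genus [14] and also appear in [4]. The proofs below do not use this interpretation.

**Locality and covariance.** Each $z_k$ requires finitely many steps of (2.10). It is rational in $g$ and $B$ and polynomial in their derivatives. Rescaling the coordinates shows that it contains $2k$ derivatives, if $P_i$ is counted as one.

Under a change of brane chart, order the variations as $\delta\dot x,\delta\psi,\delta\chi,\delta P$. By (2.4) the transition matrix is block triangular, with diagonal blocks $\Lambda,\Lambda,\Lambda^{-t},\Lambda^{-t}$. It preserves $\mathbb K$. The induced transformations of $k$ and $l$ are therefore also block triangular, with diagonal blocks that are equal in pairs of opposite parity. Both have Berezinian 1. So $Z_\nu$ is a globally defined element of $\mathcal O_{\mathcal W}$, which proves property 1.

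**Closure.** Let $\epsilon$ be an odd constant. By (2.7), the even derivation $\epsilon Q$ acts on $k$ and on $l$ by the same matrix $q$. Apply it to (3.3) and use $[Q,I]=0$. This gives

$$
\epsilon\,QM=qM-Mq .
$$

The Berezinian is invariant under conjugation, so $QZ_\nu=0$. This proves property 2.

**T-duality.** Let a non-null Killing vector preserve $H=dB$. Suppose first that it is tangent to $\mathcal W$ and preserves $\mathcal F$. Choose coordinates in which it is $\partial_y$, with $y$ among the $x^a$. The Poincaré lemma provides a $y$-independent $B$. The subtraction that makes the chart a brane chart is also independent of $y$.

The dual brane is $\tilde{\mathcal W}=\{x^i=\tilde y=0\}$, with $\tilde{\mathcal F}=-\tilde B|_{\tilde{\mathcal W}}$. This is the usual dual: the gauge field $A_y$, which would displace it in $\tilde y$, has been absorbed into $B$. Duality along a transverse Killing vector is the inverse operation, so it suffices to treat the tangent case.

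On the two sides, restrict to coefficients independent of $y$ and $\tilde y$, and set $P_y=0$ and $\tilde P_y=0$. These conditions are preserved by $Q$ and $\tau$, because $QP_y=\dot\chi_y$ vanishes on constant loops. The variation of a coefficient contains neither $\delta\dot y$ nor $\delta\dot{\tilde y}$. Hence (2.5) identifies the two restricted modules, together with their operators $\Delta$. By uniqueness it identifies $I$ with $\tilde I$.

The exchange (2.5) also takes the bases (3.2) to their duals, with the even and odd elements permuted in the same way. Since $P_y=0$ already holds on $\mathcal W$, we obtain

$$
Z_\nu=\tilde Z_\nu\big|_{\tilde\chi_y=\psi^y,\ \tilde P_y=0}. \tag{3.5}
$$

The condition $\tilde P_y=0$ expresses the invariance of the RR fields. Equation (3.5) proves property 3, and shows that $Y$ solves the T-duality constraint of [3]. It holds for each $z_k$ separately.

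**Cohomology class.** Identify a neighbourhood of $\mathcal W$ with its normal bundle by the exponential map. Since $H|_{\mathcal W}=-d\mathcal F$, there is a potential $B$ on the whole neighbourhood with $B|_{\mathcal W}=-\mathcal F$. Use this $B$ and charts linear in $x^i$.

The derivation $\chi_i\,\partial/\partial P_i$ is then globally defined. Its anticommutator with $Q$ counts the factors of $\chi$ and $P$. So a $Q$-closed function differs by a $Q$-exact one from its value at $\chi=P=0$. We call this value its *wedge part*. It is an ordinary closed form on $\mathcal W$.

Now deform the background in two steps. First scale $B$, and with it $\mathcal F$, to zero. Then interpolate linearly between $g$ and its average under $x^i\to-x^i$. The two metrics agree at points of $\mathcal W$, and $\mathcal W$ is totally geodesic for the averaged one. The hypothesis of property 4 ensures that our invertibility assumptions hold throughout.

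Let the deformation be parametrized by $s\in[0,1]$ and be constant near the endpoints. Apply our construction to the brane $\mathcal W\times[0,1]$, with metric $g_s+ds^2$ and two-form $B_s$. The wedge part of $Y$ is a closed form on $\mathcal W\times[0,1]$. Near each end the flat factor contributes 1 to $Z_\nu$, so this form restricts to the wedge parts of the initial and final charges. These are therefore cohomologous. By (5.5) below, the final one is the $\hat A$-ratio of (1.1). This proves property 4.

## 4 The coupling to RR potentials

In a brane chart, let $f\in\mathcal O_{\mathcal W}$ act on forms as the operator $c(f)$ obtained by substituting

$$
\psi^a\to dx^a\wedge,\qquad \chi_i\to\iota_i,\qquad P_i\to\partial_i . \tag{4.1}
$$

The first two substitutions are the $SO(10,10)$ Clifford multiplication of [3]. All three operators graded-commute with each other and with functions of $x^a$. Since $\{d,\iota_i\}=\partial_i$,

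$$
[d,c(f)\}=c(Qf). \tag{4.2}
$$

The coupling of a single brane is

$$
I_{WZ}=T_p\int_{\mathcal W}c(Y)\,C',\qquad C'=e^{-B}C . \tag{4.3}
$$

For a stack, let $\mathcal W$ and $\mathcal F$ describe the centre of mass, and multiply $Y$ by $\operatorname{tr}e^{\mathbb F}$, where

$$
\mathbb F=Q\mathbb A+\frac{i}{2\pi\alpha'}\mathbb A^2,\qquad \mathbb A=2\pi\alpha'(A_a\psi^a+\Phi^i\chi_i).
$$

This factor is closed by the Bianchi identity. The terms $\Phi^iP_i$, $D_a\Phi^i\psi^a\chi_i$ and $[\Phi^i,\Phi^j]\chi_i\chi_j$ in $\mathbb F$ generate the Taylor expansion, pull-back and contractions of [2]. The factor is a rewriting of those known couplings, and we do not discuss it further.

To globalize (4.3), use a *static atlas*. By this we mean brane charts whose transitions have the form

$$
\hat x^a=\hat x^a(x^b),\qquad \hat x^i=\Lambda^i{}_j(x^b)\,x^j,\qquad \hat B=B+d(x^i\ell_i), \tag{4.4}
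$$

where the $\ell_i$ are one-forms in the $x^a$. There is a canonical one, given by the normal exponential map and the radial gauge $x^i\iota_iB=0$. We allow $\ell_i\neq0$ because T-duality turns the transitions of a circle bundle into gauge transformations of this type.

Under (4.4), $\iota_i$ transforms as $\chi_i$ does. For the gauge transformation $b=d(x^i\ell_i)$ this follows from $\iota_ie^{-b}=e^{-b}(\iota_i-\ell_i)$. Consequently $\partial_i=\{d,\iota_i\}$ transforms as $P_i=Q\chi_i$. Since $b$ pulls back to zero, the integrand of (4.3) is globally defined.

By (4.2) and $QY=0$, a gauge transformation $C'\to C'+d\Lambda'$ changes the integrand by an exact form. Property 4 gives more:

$$
I_{WZ}=T_p\int_{\mathcal W}C\wedge e^{\mathcal F}\wedge Y_0+T_p\int_{\mathcal W}c(\Xi)\,dC' . \tag{4.5}
$$

Thus the charge is the standard one, and all new terms involve only the RR field strengths.

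In dual brane charts, $y$-independent potentials are related by

$$
C'=\alpha+\beta\wedge dy\quad\longmapsto\quad \tilde C'=\beta+\alpha\wedge d\tilde y .
$$

This map exchanges $dy\wedge$ with $\iota_{\tilde y}$ and commutes with the other operators in (4.1). Also, $\partial_{\tilde y}$ annihilates $\tilde C'$. By (3.5) the map takes $c(Y)C'$ to $c(\tilde Y)\tilde C'$. With $T_p\int dy=T_{p-1}$, the two Lagrangian densities agree exactly.

The function $Y$ involves no choices, but the operator $c(Y)$ depends on the static atlas. The dependence is an ordering ambiguity: *if $f$ has degree $m$, a change of atlas changes $\int c(f)C'$ by $\int c(f_1)C'$ with $f_1$ of degree at most $m-2$.*

To see this, assign degrees $1,1,2$ to $dx^\mu,\iota_\mu,\partial_\mu$. Graded commutators lower the degree by two, and up to such terms these operators transform as $\psi,\chi,P$ do in section 2. The two versions of $c(f)$ therefore differ by terms of lower degree and by terms containing a factor $x^i$, $dx^i$, $\iota_a$ or $\partial_a$. Move that factor to the left, at the cost of further terms of lower degree. The first three then give zero on $\mathcal W$, and the last gives a total derivative. Repeating the argument on the terms of lower degree proves the statement.

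The dual of the canonical atlas need not be canonical. With the canonical atlas on both sides, (4.3) is therefore T-duality covariant only up to these terms of lower degree.

Gauge invariance also corrects one prediction of [3]. After integration by parts, any local coupling linear in $C$ has the form $\int c(f)C'$. By (4.2) it is gauge invariant only if $Qf=0$. The terms of $Qf$ that are linear in $P$ and contain no $\psi$ give

$$
\frac{\partial f}{\partial\chi_i}\Big|_{\psi=P=0}=0 . \tag{4.6}
$$

So no term can consist of contractions alone. This excludes, for a single brane, the purely transverse coupling $\operatorname{Tr}R_{pq}R_{rs}\,C^{pqrs\cdots}$ proposed in [3]. It is likewise absent from $Y$, and so is the term used there to obtain a gravitational dielectric effect.

## 5 Applications: three limits

### 5.1 Curved space with $B=0$

We compute the wedge part for an arbitrary embedding. Put

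$$
\chi^\mu=g^{\mu\rho}\chi_\rho,\qquad \Pi^\mu=Q\chi^\mu+\Gamma^\mu_{\rho\sigma}\psi^\rho\chi^\sigma .
$$

By (2.2), $\tau$ exchanges $\psi^\mu$ with $\chi^\mu$ and shifts $P_\mu$ by $\chi^\rho\partial_\mu g_{\rho\sigma}\psi^\sigma$. It leaves $\Pi$ fixed. It follows that $\Delta x=\Pi$ and $\Delta\psi=Q\Pi$. Applying $\tau$ to the second equation gives

$$
\Delta\chi^\mu=\dot\psi^\mu+\Gamma^\mu_{\rho\sigma}\dot x^\rho\psi^\sigma+(\text{terms at least quadratic in }\chi,\Pi).
$$

The constant loops with $\chi=\Pi=0$ form a $\Delta$-invariant locus, on which $\Delta$ annihilates all functions. We work on this locus.

Let $\nabla=Q+\Gamma\psi$ act on vector-valued variations, so that $\nabla^2=\nu+R$, with $R$ the curvature two-form. Put $\xi=\delta x$, $\eta=\nabla\xi$, $\kappa^\mu=\delta\chi^\mu$ and $\varpi=\nabla\kappa=\delta\Pi$. The formulas above give $\Delta\xi=\varpi$ and $\Delta\kappa=\nu\eta$. Since $\Delta$ commutes with $\nabla$,

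$$
\Delta\eta=(\nu+R)\kappa,\qquad \Delta\varpi=\nu(\nu+R)\xi .
$$

Define $u=\sqrt{1+R/\nu}$ and $v=u^{-1}$. Then $\Delta^2=\nu^2u^2$, and uniqueness gives $I=\Delta/(\nu u)$. With $\dot\xi=\nu\xi$,

$$
I\dot\xi=v\varpi,\qquad I\varpi=u\dot\xi,\qquad I\eta=u\kappa,\qquad I\kappa=v\eta . \tag{5.1}
$$

Decompose into tangent and normal parts, and let $\Omega$ be the second fundamental form, viewed as a one-form valued map from $T$ to $N$. We use the bases

$$
k=(\dot\xi_N,\ \eta_N-\Omega\xi_T,\ \varpi_T+\Omega^t\kappa_N,\ \kappa_T),\qquad l=(\varpi_N,\ \kappa_N,\ \dot\xi_T,\ \eta_T).
$$

They are related to (3.2) by triangular matrices whose diagonal blocks cancel in the Berezinian. By (5.1), $M$ is the direct sum of

$$
\begin{pmatrix}v_{NN}&-v_{NT}\Omega^t\\ -\nu^{-1}\Omega v_{TN}&u_{NN}+\nu^{-1}\Omega v_{TT}\Omega^t\end{pmatrix},\qquad
\begin{pmatrix}u_{TT}+\nu^{-1}\Omega^tv_{NN}\Omega&\Omega^tv_{NT}\\ \nu^{-1}v_{TN}\Omega&v_{TT}\end{pmatrix}. \tag{5.2}
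$$

Now use the block identities $v_{TT}-v_{TN}v_{NN}^{-1}v_{NT}=u_{TT}^{-1}$ and $\det v_{NN}=\det u_{TT}/\det u$, together with those obtained by exchanging $T$ and $N$. The result is $Z_\nu=\det\mathcal P_T/\det\mathcal P_N$, where

$$
\mathcal P_T=u_{TT}\big(u_{TT}+\nu^{-1}\Omega^tu_{NN}^{-1}\Omega\big),\qquad
\mathcal P_N=u_{NN}\big(u_{NN}+\nu^{-1}\Omega u_{TT}^{-1}\Omega^t\big). \tag{5.3}
$$

The Gauss and Ricci equations read $R_T=R_{TT}+\Omega^t\Omega$ and $R_N=R_{NN}+\Omega\Omega^t$. Hence $\mathcal P_{T,N}=1+R_{T,N}/\nu+O(\nu^{-2})$. The two coefficients of $\nu^{-2}$ have the same trace, namely

$$
-\tfrac14\operatorname{tr}R_{TN}R_{NT}+\tfrac12\operatorname{tr}R_{TT}\Omega^t\Omega+\tfrac12\operatorname{tr}R_{NN}\Omega\Omega^t .
$$

So for every embedding the wedge part is

$$
Y=1+\frac{\pi^2\alpha'^2}{24}\big(\operatorname{tr}R_T^2-\operatorname{tr}R_N^2\big)+O(\alpha'^4). \tag{5.4}
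$$

Suppose now that $R_{TN}=0$, as holds for totally geodesic branes and in flat space. The Bianchi identity then gives $R_{NN}\Omega=\Omega R_{TT}$, so $\mathcal P_{T,N}=1+R_{T,N}/\nu$ exactly. Since $\hat A(4\pi^2\alpha'R)=\prod_{n\ge1}\det(1+\alpha'R/n)^{-1}$, we find

$$
Y\big|_{\chi=P=0}=Y_0 \tag{5.5}
$$

to all orders. In general, (5.3) adds an exact eight-form to $Y_0$.

### 5.2 A D9-brane in flat space

Take $B=0$ and an arbitrary closed $\mathcal F$. Since $\mathcal H$ is constant, $I$ exchanges $l=(\delta\dot x,\delta\psi)$ with $l^*=(\delta P,\delta\chi)$. A brane chart is reached by $\hat\chi=\chi+\mathcal F\psi$. By (2.4), $k=l^*+Nl$, with

$$
N_{\mu\lambda}=\begin{pmatrix}\mathcal F_{\mu\lambda}+\frac1{2\nu}\partial_\mu\partial_\lambda\mathcal F_{\rho\sigma}\psi^\rho\psi^\sigma&\ \partial_\mu\mathcal F_{\rho\lambda}\psi^\rho\\ \frac1\nu\partial_\lambda\mathcal F_{\mu\rho}\psi^\rho&\mathcal F_{\mu\lambda}\end{pmatrix}.
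$$

Then $Ik=l+Nl^*$, which equals $(1-N^2)l$ modulo $\mathbb K$. Put $h=(1+\mathcal F)^{-1}$ and

$$
\mathsf S_{\mu\lambda}=\Big(\tfrac12\partial_\mu\partial_\lambda\mathcal F_{\rho\sigma}+h^{\alpha\beta}\partial_\mu\mathcal F_{\rho\alpha}\,\partial_\lambda\mathcal F_{\sigma\beta}\Big)\psi^\rho\psi^\sigma .
$$

The definition of the Berezinian gives $\operatorname{Ber}(1+N)=\det(1+h\mathsf S/\nu)$. Reversing the sign of $\mathcal F$ sends $h\to h^t$ and $\mathsf S\to-\mathsf S^t$, so $\operatorname{Ber}(1-N)=\det(1-h\mathsf S/\nu)$. Therefore

$$
Y=\exp\sum_{k\ge1}\frac{\zeta(2k)}{2k}\,\alpha'^{2k}\operatorname{tr}(h\mathsf S)^{2k}. \tag{5.6}
$$

The tensor $\mathsf S$ is the one found in [4]. Equation (5.6) is the boundary state result (3.3)–(3.4) of that paper, to all orders in $\mathcal F$, with the terms containing odd zeta values omitted.

### 5.3 One NSNS fluctuation

Consider a flat D$p$-brane and work to first order in the metric and $B$-field. Let $D$ be the reflection matrix, equal to $+1$ along the brane and $-1$ across it. Define

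$$
\hat R_{\lambda\rho}=\tfrac12D^{\mu\sigma}R_{\lambda\mu\sigma\rho},\qquad \hat H_{\lambda\rho}=\tfrac12D^{\mu\sigma}\partial_\mu H_{\sigma\lambda\rho}.
$$

The appendix shows that

$$
Y=1-\frac{\alpha'^2}{4}\sum_{n\ge1}\frac{1}{n^2-(\alpha'P\cdot\partial/2)^2}\;QG , \tag{5.7}
$$

where $\partial$ acts on the NSNS fields and

$$
\begin{aligned}
G={}&2\hat R_{ij}P^i\chi^j-2\partial_i\hat R_{ja}\psi^a\chi^i\chi^j\\
&-\tfrac12\partial_i\hat H_{ab}\psi^a\psi^b\chi^i+\hat H_{ai}\psi^aP^i+\tfrac12\partial_i\hat H_{jk}\chi^i\chi^j\chi^k .
\end{aligned} \tag{5.8}
$$

By (4.2), the leading correction to the action is $-\frac{\pi^2\alpha'^2}{24}T_p\int c(G)\,dC$.

On shell, the Bianchi identities turn the second and last terms of (5.8) into

$$
\partial^bR_{baij}\psi^a\chi^i\chi^j\qquad\text{and}\qquad \tfrac16\partial^a\partial_aH_{ijk}\chi^i\chi^j\chi^k .
$$

After integration by parts, these are the five structures in equation (5) of [5], which were extracted from the disc amplitude. The relative coefficients agree, up to one overall sign for each rank of the RR field strength. Our signs between different ranks are fixed by the duality conventions of section 4.

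The higher orders can be compared as well. The amplitude in equation (7) of [5] is this kinematic factor times $\Gamma(a)\Gamma(b)/\Gamma(1+a+b)$. Here $b$ is $\alpha'$ times the squared momentum along the brane, and $a^2=(\alpha'P\cdot\partial/2)^2$ when $b=0$. Subtract the massless pole $1/ab$ and let $b\to0$. The remainder is $-\sum_n 1/(n(n+a))$. Its even part in $a$ is $-\sum_n1/(n^2-a^2)$, which is the series in (5.7).

## 6 Conclusions and Discussion

Equation (3.4) gives a T-duality invariant gravitational charge with a non-trivial $B$-field, as asked for in [3]. It is non-linear in all the NSNS and Abelian worldvolume fields, applies to every $p$, and is defined without reference to an isometry. Every term can be computed from (2.10) and (3.3).

Since each $z_k$ is separately closed and invariant, the same argument completes other multiplicative classes. For example, replacing the exponent $-\frac14$ in (1.2) by $-\frac14(-1)^n$ completes the Hirzebruch $L$-class coupling of an O-plane.

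We have not derived the full disc-level Wess–Zumino action, and three limitations should be kept in mind.

- The ordering terms of section 4 are not determined. They contain RR field strengths and are at least quadratic in the fluctuations about a flat brane. At order $\alpha'^2$, fixing them is part of what [7, 8] achieve in their respective cases.
- The terms with odd zeta values, which are present in [4] and in the disc amplitude, are not included.
- We do not claim that properties 1–4 characterize $Y$ uniquely. The evidence that it is the representative chosen by string theory consists of the three comparisons in section 5. We have not compared the terms of $z_2$ that are non-linear in $H$ with [6–8].

## A The linearized Berezinian

Let $E=g_0+e$, and use the flat metric $g_0$ to move indices. Put $\theta_\pm=\frac12(\psi\pm\chi)$, $J_\pm=Q\theta_\pm$ and $z_\pm=(J_\pm,\theta_\pm)$.

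At zeroth order, $Q=Q_++Q_-$ and $\bar Q_0=Q_+-Q_-$. The anticommuting derivations $Q_\pm$ map $x\to\theta_\pm\to J_\pm\to\dot\theta_\pm$ and annihilate $z_\mp$. On constant loops $J_\pm=\pm P/2$. The operator $\Delta_0$ acts on functions as $t=P\cdot\partial$ and on $\delta z_\pm$ as $\pm\nu$.

Define

$$
w_\sigma=e_{\rho\sigma}\theta_-^\rho,\qquad \phi=e_{\rho\sigma}\theta_-^\rho\theta_+^\sigma,
$$

$$
\omega_{\rho\lambda\sigma}=\partial_\lambda e_{\rho\sigma}-\partial_\sigma e_{\rho\lambda},\qquad
\mathcal R_{\kappa\rho\lambda\sigma}=\partial_\kappa\omega_{\rho\lambda\sigma}-\partial_\rho\omega_{\kappa\lambda\sigma}.
$$

To first order, (2.2) gives $\tau\theta_+=\theta_++w$ and $\tau J_+=J_+-\partial\phi$. The first-order parts of $\bar Q\theta_+$ and $\bar QJ_+$ are then $-\bar Q_0w-\partial\phi$ and $\dot w+\bar Q_0\partial\phi$. Hence the first-order part of $\Delta$ satisfies

$$
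\begin{aligned}
\Delta_1\theta_{+\sigma}&=Q_-^2w_\sigma-Q_-(Q_+w_\sigma+\partial_\sigma\phi)\\
&=J_-^\kappa\partial_\kappa e_{\rho\sigma}\theta_-^\rho+e_{\rho\sigma}\dot\theta_-^\rho+\theta_+^\lambda\big(\omega_{\rho\lambda\sigma}J_-^\rho+\tfrac12\mathcal R_{\kappa\rho\lambda\sigma}\theta_-^\kappa\theta_-^\rho\big).
\end{aligned} \tag{A.1}
$$

Write $I\delta z_+=\delta z_++X\delta z_-$, and let $A\,\delta z_-$ be the right-moving part of $\Delta_1\delta z_+$. The condition $[\Delta,I]=0$ gives $X=2A/(2\nu-t)$.

The other off-diagonal block of $I$ follows from the symmetry $m:(\chi,P,e)\to(-\chi,-P,e^t)$. It exchanges $+$ with $-$ and reverses the signs of $\Delta$ and $I$. Using $k=\delta z_+-D\delta z_-$ and $l=2\delta z_+$, we find

$$
\log Z_\nu=(1+m)\,\frac{\operatorname{Str}(AD)}{2\nu-t}. \tag{A.2}
$$

Let $\beta_{\sigma\mu}$ be the coefficient of $\delta J_-^\mu$ in the variation of (A.1). Since $\Delta_1J_+=Q\Delta_1\theta_+$, the two diagonal blocks of $A$ differ by $Q\beta$. Thus $\operatorname{Str}(AD)=Q\operatorname{tr}(\beta D)$.

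Vary (A.1) using $\delta x=(\delta J_++\delta J_-)/\nu$, and apply the Bianchi identity for $\mathcal R$. The result is

$$
\operatorname{tr}(\beta D)=\Big(1-\frac t{2\nu}\Big)\gamma-\frac1\nu Q_-r ,
$$

where

$$
\gamma=D^{\sigma\mu}\big(\partial_\mu e_{\rho\sigma}\theta_-^\rho+\omega_{\mu\lambda\sigma}\theta_+^\lambda\big),\qquad
r=D^{\mu\sigma}\mathcal R_{\mu\rho\lambda\sigma}\theta_+^\lambda\theta_-^\rho .
$$

We have $\gamma+m\gamma=Q\operatorname{tr}(De)$, so $\gamma$ drops out of (A.2). Also $mr=-r$, and $QQ_\pm=\pm\frac12Q\bar Q_0$ on constant loops. Therefore

$$
\log Z_\nu=\frac{Q\bar Q_0r}{2\,(\nu^2-t^2/4)} . \tag{A.3}
$$

Finally, $\mathcal R_{\kappa\rho\lambda\sigma}=-2R_{\kappa\rho\lambda\sigma}+\partial_\kappa H_{\rho\lambda\sigma}-\partial_\rho H_{\kappa\lambda\sigma}$, which gives

$$
r=2\hat R_{\lambda\rho}\psi^\lambda\chi^\rho-\tfrac12\hat H_{\lambda\rho}\big(\psi^\lambda\psi^\rho-\chi^\lambda\chi^\rho\big).
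$$

On constant loops $\bar Q_0$ sends $x\to\chi$ and $\psi\to P$, and annihilates $\chi$. The restriction of $\bar Q_0r$ to (3.1) is the function $G$ of (5.8). Inserting (A.3) into (1.2) gives (5.7).
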